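\documentclass[notitlepage,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\de}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\tP}{\widetilde\Psi}
\begin{document}
\title[Serrin domains with arbitrary Neumann data]{Serrin's over-determined problem with arbitrary Neumann data on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
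\maketitle

\textbf{Abstract:} Let $(\M,g)$ be any closed Riemannian manifold of dimension $N\ge2$. We prove that, for every $c>0$, there are infinitely many smooth connected domains $\Omega\subset\M$ whose torsion function has normal derivative $-c$ on $\de\Omega$. Fall and Minlend obtained a domain with this property for small $c$. Our domains are complements of $k$ perturbed geodesic balls, and they exist as soon as $c^Nk$ exceeds a constant depending only on $(\M,g)$. For domains of this shape the threshold has the optimal order. We also show that, on some flat $2$-tori, there is an interval of values of $c$ for which no solution has connected boundary.

\bigskip
\noindent 2020 {\it Mathematics Subject Classification.} 35N25, 35R35, 58J32.\\
\noindent {\it Keywords.} Over-determined problem, torsion, perforated domain, Coulomb energy.

\section{Introduction}

Throughout the paper, $(\M,g)$ is a smooth, compact, connected Riemannian manifold without boundary, of dimension $N\ge2$. Given $c>0$, a smooth domain $\Omega\subsetneq\M$ is called a \emph{Serrin domain with constant $c$} if the problem
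\begin{equation}\label{eq:serrin}
\begin{cases}
-\Delta_g u=1&\text{ in }\Omega\\
u=0&\text{ on }\de\Omega\\
g(\n_gu,\nu)=-c&\text{ on }\de\Omega
\end{cases}
\end{equation}
has a solution, $\nu$ being the outer unit normal. Such domains are the critical points of the torsional rigidity under a volume constraint, and $c^2$ is the Lagrange multiplier. In $\R^N$ the only bounded ones are the balls of radius $Nc$, by the theorem of Serrin \cite{Se}, see also Weinberger \cite{We}.

Fall and Minlend \cite{FM} proved that $\M$ contains a Serrin domain with constant $c$ for every \emph{sufficiently small} $c$. It is a perturbation of a geodesic ball of radius $Nc$. Their result is modelled on the constructions of small constant mean curvature (CMC) spheres by Ye \cite{Ye} and Pacard and Xu \cite{PX}. In the CMC theory the smallness restriction has since been removed: for $3\le N\le7$, Zhou and Zhu \cite{ZZ} found an almost embedded hypersurface for each value of the mean curvature. It is natural to ask whether \eqref{eq:serrin} is likewise solvable for every $c>0$. We show that it is, in all dimensions, with smooth embedded boundaries and with infinitely many solutions.

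We write $\omega=|S^{N-1}|$ and fix $\alpha\in(0,1)$.

\begin{Theorem}\label{th:main}
For every $\delta\in(0,1)$ there is $\Lambda=\Lambda(\M,g,\delta)$ with the following property. Let $c>0$ and $k\in\mathbb N$ satisfy
\begin{equation}\label{eq:thr}
c^Nk\ge\Lambda,\qquad\text{and put}\qquad r=\Big(\frac{|\M|_g}{\omega\,c\,k}\Big)^{\frac1{N-1}}.
\end{equation}
Then there are points $p_1,\dots,p_k\in\M$, at mutual distances at least $r/\delta$, and smooth functions $v_i$ on the unit spheres of $T_{p_i}\M$, with $\|v_i\|_{C^{2,\alpha}}\le\delta$, such that
$$
\Omega=\M\setminus\bigcup_{i=1}^k\big\{\exp_{p_i}(t\theta)\,:\,|\theta|=1,\ 0\le t\le r(1+v_i(\theta))\big\}
$$
is a smooth connected Serrin domain with constant $c$, having exactly $k$ boundary components.

In particular, for every $c>0$ the manifold $\M$ contains infinitely many smooth connected Serrin domains with constant $c$, no two of which are diffeomorphic.
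\end{Theorem}

No symmetry, curvature or non-degeneracy assumption is made. The result is new for small $c$ as well, since it gives infinitely many topological types. For $c\ge\Lambda^{1/N}$, every $k\ge1$ occurs.

\begin{Remark}
For domains with nearly round holes, condition \eqref{eq:thr} is optimal up to the value of $\Lambda$. Let $\Omega$ be a Serrin domain with $|\Omega|_g\ge|\M|_g/2$, and suppose that the components $D_1,\dots,D_k$ of its complement satisfy $|\de D_i|_g\le A|D_i|_g^{(N-1)/N}$. Integrating \eqref{eq:serrin} and using H\"older's inequality, we get
$$
\tfrac12|\M|_g\le|\Omega|_g=c\,|\de\Omega|_g\le cA\,k^{1/N}|\M|_g^{(N-1)/N}.
$$
Thus $c^Nk\ge(2A)^{-N}|\M|_g$.
\end{Remark}

The domains of \cite{FM} have connected boundary. Our second result shows that this feature cannot be kept, in general, on the whole range of $c$.

\begin{Theorem}\label{th:torus}
Let $a\ge6$ and $1\le c\le a/6$. In the flat torus $\R^2/(\mathbb Z\times a\mathbb Z)$, no Serrin domain with constant $c$ has connected boundary.
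\end{Theorem}

We do not know whether there are similar examples in dimension $N\ge3$.

\medskip
Let us describe the closest earlier works. Small extremal domains for the first Dirichlet eigenvalue were built by Pacard and Sicbaldi \cite{PS} and by Delay and Sicbaldi \cite{DS}. Dom\'inguez-V\'azquez, Enciso and Peralta-Salas \cite{DEP} extended the small-domain theory to semilinear equations. Enciso, Hidalgo-Palencia and Ros-Oton \cite{EHR} obtained solutions of any prescribed \emph{volume} by minimization. There the constant $c$ is not prescribed, and the boundary may be singular in high dimensions. On round spheres, further Serrin domains were found by bifurcation in \cite{FMW}.

Domains with holes have been used for the eigenvalue problem. Sicbaldi \cite{Si} perturbed the complement of one small ball. Hines, Kolesar and McGrath \cite{HKM} constructed domains with many holes, placed symmetrically in the round spheres $S^2$ and $S^3$. For doublings of minimal surfaces in generic $3$-manifolds, Chu and Stern \cite{CS} replaced symmetry by the minimization of a Coulomb-type energy. We also place the holes by minimization. However, we minimize the exact reduced functional rather than its leading term, and so we need no genericity.

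\medskip
We now outline the proof. After a dilation the holes have a fixed radius, each of them absorbs a flux close to $1$, and the source term $\e$ is small. The reduction follows the scheme of \cite{Ye,PX,PS,FM}: one solves the problem modulo translations, and a variational argument removes the remaining obstruction. The new difficulty is that everything must be uniform in $k$.

In Paragraph \ref{ss:local} we solve the problem for a single hole inside a unit ball, with data $h$ on the unit sphere. This defines the energy $\Psi(h)$ of a hole when $h$ is close to a certain constant $t_0$. In Paragraph \ref{ss:trunc} we extend $\Psi$ to all $h$, in such a way that the total energy becomes concave. Maximizing it defines a reduced functional $\cF$ for all separated configurations of centres, and we minimize $\cF$.

In Section \ref{s:est} we show that, at a minimizer, neither the extension nor the separation constraint is active. We do this by moving one hole to a maximum point of the potential. This device goes back to Lieb's separation argument for Coulomb gases, see \cite{RS}, and \cite{Cr} for manifolds. When $N=2$ the moved charge has also to be screened by its neighbours, an idea familiar from the same theory. Theorems \ref{th:main} and \ref{th:torus} are proved in Sections \ref{s:proof} and \ref{s:torus}.

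\section{Preliminaries and notations}

Let $\varrho\in(0,1/8)$. It will be fixed in Paragraph \ref{ss:trunc}, in terms of $N$ only. We put
$$
s=\frac r\varrho,\qquad \bar g=s^{-2}g,\qquad \kappa=\frac1{\omega\varrho^{N-1}},\qquad \e=\frac{s\kappa}c .
$$
If $U$ solves
\begin{equation}\label{eq:scaled}
-\Delta_{\bar g}U=\e\ \text{ in }\Omega,\qquad U=0\ \text{ and }\ |\n U|_{\bar g}=\kappa\ \text{ on }\de\Omega,
\end{equation}
then $U>0$ in $\Omega$ and $s^2U/\e$ solves \eqref{eq:serrin}. The definition of $r$ gives
\begin{equation}\label{eq:neutral}
\e|\M|_{\bar g}=k,\qquad \e=\frac\kappa\varrho\Big(\frac{|\M|_g}{\omega c^Nk}\Big)^{\frac1{N-1}},\qquad s^N\le\e|\M|_g .
\end{equation}
So \eqref{eq:thr} means that $\e$ is small, and this forces $s$ to be small. Until the end of Section \ref{s:proof}, distances, balls, volumes and operators on $\M$ refer to $\bar g$.

\medskip
\noindent\textbf{Notations:} After $\varrho$, we choose a small number $\eta>0$, and then we take $\e$ small in terms of $\eta$. Constants $C_N$ depend only on $N$, and not on $\varrho$. Constants $C$, and those implicit in $O(\cdot)$, may depend on $(\M,g)$, $\alpha$ and $\varrho$. Constants $C_\eta$ may also depend on $\eta$. None of them depends on $c$ or $k$. The symbol $o(1)$ refers to $\e\to0$ with $\eta$ fixed, uniformly in everything else.

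Let $B$ be the unit ball of $\R^N$, let $S=\de B$, and let $\mu$ be the uniform probability measure on $S$. We write $\Pi_n$ for the projection onto spherical harmonics of degree $n$, and $\bar h=\Pi_0h$. Let $\cH=H^{-N}(S)$, with the norm
$$
\|h\|^2=\sum_{n\ge0}(1+n)^{-2N}\|\Pi_nh\|^2_{L^2(\mu)}.
$$
Thus $|\bar h|\le\|h\|\le\sup|h|$. By Sobolev's embedding, a linear form of norm $A$ on $\cH$ is a measure $f\mu$ with $\sup|f|\le C_NA$. This is our reason for using such a weak norm.

An orthonormal frame $e$ of $(T_p\M,g)$ gives normal coordinates $x\mapsto\exp_p(s\sum x^ie_i)$, which identify $B$ with $B_1(p)$. In these coordinates $\bar g$ depends smoothly on $(s,e,x)$ up to $s=0$, where it is the Euclidean metric. We let $\mu_p$ be the image of $\mu$ on $S_p=\de B_1(p)$, and we put $\bar w_p=\int w\,d\mu_p$.

Let $\iota$ be a tenth of the injectivity radius of $g$. On balls $B_R(x)$ with $sR\le\iota$, Harnack's inequality and the interior gradient estimates hold with uniform constants, and the maximum of the torsion function is comparable to $R^2$. We denote by $G_{x,R}$ the Dirichlet Green function of $B_R(x)$. For fixed $R$, it equals $1+o(1)$ times the Euclidean one on compact subsets of the ball.

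Let $G$ be the Green function of $\M$, so that $-\Delta G(\cdot,y)=\delta_y-1/|\M|$. Note that $1/|\M|\le\e$. We write $G\sigma$ for the potential of a measure $\sigma$. For $\nu$ of total mass zero we put
$$
\cE(\nu)=\iint G\,d\nu\,d\nu=\int_\M|\n G\nu|^2 .
$$
We use the classical description of the Green function of $(\M,g)$, see \cite[Chapter 4]{Au}. After scaling, and with a suitable choice of the additive constant, it reads as follows.

If $N\ge3$, put $\Phi(t)=t^{2-N}/((N-2)\omega)$. Then
\begin{equation}\label{eq:G3}
G\ge0,\qquad G(x,y)=(1+o(1))\,\Phi(d(x,y))\quad\text{for } d(x,y)\le2 .
\end{equation}
If $N=2$, the function $G+\frac1{2\pi}\log d$ is $O(1)$ on $\M\times\M$, and it is constant up to $o(1)$ on each set $\overline{B_1(p)}\times\overline{B_1(p)}$. Hence, if $\sigma=f\mu_p$ has mass $q$ and $|f|\le2$,
\begin{equation}\label{eq:G2}
G\sigma=-qK(\cdot,p)+O(1),\qquad\text{where } K(x,y)=\tfrac1{2\pi}\log(2+d(x,y)).
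\end{equation}
The maximum principle then gives, for $N=2$, $sR\le\iota$ and $z\in B_{R/2}(x)$,
\begin{equation}\label{eq:G2D}
G_{x,R}(y,z)=\tfrac1{2\pi}\log\big(R/d(y,z)\big)+O(1).
\end{equation}

\section{Construction of the reduced problem}

\subsection{Local inversion argument}\label{ss:local}

Here we work in $B$, with the metric given by the normal coordinates, and we treat $\zeta=(s,e,\e)$ as a free parameter. We write $\zeta=0$ when $s=\e=0$. Radial derivatives are denoted by $\de_\rho$.

For $h\in\cH$, let $H$ solve $-\Delta H=\e$ in $B$ with $H=h$ on $S$. The Poisson kernel is smooth in all variables and in $\zeta$ when its interior variable lies in $\overline{B_{1/2}}$. Therefore $(\zeta,h)\mapsto H$ is smooth with values in every space $C^m(\overline{B_{1/2}})$.

For small $\varphi$ in $X=\{\varphi\in C^{2,\alpha}(S):\Pi_1\varphi=0\}$, consider the hole
$$
D_\varphi=\{t\theta:\ \theta\in S,\ 0\le t\le\varrho+\varphi(\theta)\}.
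$$
Let $Z\in H^1_0(B)$ be equal to $H$ on $D_\varphi$ and harmonic in $B\setminus D_\varphi$. Then $U=H-Z$ vanishes on $D_\varphi$, solves $-\Delta U=\e$ in $B\setminus D_\varphi$, and equals $h$ on $S$. We define
$$
E(\zeta,h,\varphi)=\int_B|\n Z|^2-\kappa^2|D_\varphi| .
$$
Pulling back to a fixed annulus and using Schauder theory, we see that $E$ is smooth. Put $I(v)=\int_B(|\n v|^2-2\e v)$. If $h\in H^{1/2}(S)$, then
\begin{equation}\label{eq:EI}
E=I(U)-I(H)-\kappa^2|D_\varphi| .
\end{equation}
From this and Hadamard's formula \cite{He} we get, first for smooth $h$ and then by density,
\begin{equation}\label{eq:dE}
\de_hE[w]=-2\int_S w\,\de_nZ\,dS,\qquad \de_\varphi E[\phi]=\int_S\cN\phi\,d\mu,\qquad \cN=(|\n U|^2-\kappa^2)J .
\end{equation}
Here $n$ is the outer normal of $B$ or of $D_\varphi$. The function $\cN$ is evaluated on $\de D_\varphi$, and $J>0$ is defined there by $\langle\de_\rho,n\rangle\,dS=J\,d\mu$.

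Let
$$
U_0(x)=\frac1\omega\int_\varrho^{|x|}t^{1-N}dt,\qquad t_0=U_0|_S,\qquad b=\Big(t_0-\frac{\kappa\varrho}{N-1}\Big)^{-1}.
$$
At $(\zeta,h,\varphi)=(0,t_0,0)$ we have $U=U_0$ outside the hole, $J=1/\kappa$ and $\cN=0$. As $\varrho\to0$,
$$
b\sim(N-1)(N-2)\omega\varrho^{N-2}\quad\text{if }N\ge3,\qquad b\sim2\pi/\log(1/\varrho)\quad\text{if }N=2 .
$$
In both cases $b>0$ for small $\varrho$, and
\begin{equation}\label{eq:b}
b\to0,\qquad \varrho^N/b\to0\qquad\text{as }\varrho\to0 .
\end{equation}

\begin{Proposition}\label{pr:local}
Let $\varrho$ be small. For $s,\e$ small and $h$ near $t_0$, there is a unique small $\varphi(\zeta,h)\in X$ such that $\cN=a\cdot\theta$ for some $a\in\R^N$. It depends smoothly on $(\zeta,h)$, and $\varphi(0,t_0)=0$. At $(0,t_0)$, the function $\Psi(\zeta,h)=E(\zeta,h,\varphi(\zeta,h))$ satisfies
\begin{equation}\label{eq:jet}
D_h\Psi[w]=2\bar w,\qquad \big|D_h^2\Psi[w,w]-2b\bar w^2\big|\le C_N\varrho^N\|w\|^2 .
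\end{equation}
\end{Proposition}

\begin{proof}
We linearize at $(0,t_0,0)$ in the direction $\dot h=w$, $\dot\varphi=\phi$. The derivative $\dot U$ is harmonic in the annulus $\varrho<|x|<1$. It equals $w$ on $S$ and $-\kappa\phi$ on $\{|x|=\varrho\}$. Since $\de_\rho^2U_0=-(N-1)\kappa/\varrho$ on the inner sphere,
\begin{equation}\label{eq:robin}
\dot\cN=2\Big(\de_\rho\dot U+\frac{N-1}\varrho\,\dot U\Big)\Big|_{|x|=\varrho}.
\end{equation}
If $w=0$ and $\phi$ has degree $n$, this gives $\dot\cN=2\kappa\varrho^{-1}(a_n-N+1)\phi$, where
$$
a_0=\frac{\kappa\varrho}{t_0},\qquad a_n=\frac{N-2+n+n\varrho^{N-2+2n}}{1-\varrho^{N-2+2n}}\quad(n\ge1).
$$
We have $a_0<N-1$ because $b>0$, and $a_n\ge N$ for $n\ge2$. The map $\phi\mapsto\dot\cN$ is a Dirichlet-to-Neumann operator up to a factor and a multiple of the identity, so it is Fredholm of index zero from $C^{2,\alpha}(S)$ to $C^{1,\alpha}(S)$. Hence it is an isomorphism from $X$ onto $C^{1,\alpha}(S)\cap\ker\Pi_1$. The implicit function theorem, applied to $(\mathrm{Id}-\Pi_1)\cN=0$, gives $\varphi(\zeta,h)$. It is uniform in $e$, since the frame bundle is compact.

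By construction $\de_\varphi E$ vanishes on $X$ at $\varphi(\zeta,h)$. So \eqref{eq:dE} gives
\begin{equation}\label{eq:dPsi}
D_h\Psi[w]=-2\int_Sw\,\de_nZ\,dS ,
\end{equation}
which is $2\bar w$ at $(0,t_0)$. Differentiating once more,
$$
\tfrac12D^2_h\Psi[w,w]=\omega\int_S(\de_\rho\dot U-\de_\rho\dot H)\,w\,d\mu .
$$
Here $\dot H$ is the harmonic extension of $w$. On $\{|x|=\varrho\}$, the component of $\dot U$ of degree $1$ vanishes, and its other components annihilate \eqref{eq:robin}. Hence the component of degree $0$ is $\bar w\,(1+b(U_0-t_0))$, and that of degree $n\ge1$ is
$$
\frac{|x|^n+\gamma_n|x|^{2-N-n}}{1+\gamma_n}\,\Pi_nw,\qquad \gamma_1=-\varrho^N,\qquad \gamma_n=\frac{n+N-1}{n-1}\varrho^{N-2+2n}\quad(n\ge2).
$$
It follows that
$$
\tfrac12D^2_h\Psi[w,w]=b\bar w^2-\omega\sum_{n\ge1}\frac{(N-2+2n)\gamma_n}{1+\gamma_n}\|\Pi_nw\|_{L^2(\mu)}^2 .
$$
As $(1+n)^{2N+1}|\gamma_n|\le C_N\varrho^N$, we obtain \eqref{eq:jet}.
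\end{proof}

\subsection{Extension of the energy of a hole}\label{ss:trunc}

Let $T(y)=\max\{-3\eta,\min\{y,3\eta\}\}$. We define a convex function $\psi\in C^{1,1}(\R)$ by
$$
\psi(t_0)=\Psi(0,t_0),\qquad \psi'(t)=2+2b\,T(t-t_0),
$$
and we put
$$
\cR(t,y)=\psi(t+y)-\psi(t)-\psi'(t)y\ge0 .
$$
Fix a smooth function $\chi$ which equals $1$ on $[0,1]$ and $0$ on $[3,\infty)$. For all $h\in\cH$, set
$$
\tP(\zeta,h)=\psi(\bar h)+P(\zeta,h),\qquad P(\zeta,h)=\chi\big(\eta^{-2}\|h-t_0\|^2\big)\big(\Psi(\zeta,h)-\psi(\bar h)\big).
$$
Then $\tP=\Psi$ when $\|h-t_0\|\le\eta$. We now drop $\zeta$ from the notation.

\begin{Lemma}\label{lem:trunc}
One can fix $\varrho=\varrho(N)$ so that $b\le\min\{1,\omega\}$ and the following holds for $\eta$ small and $\e$ small in terms of $\eta$. Let $h\in\cH$, write $\sigma=\frac12D_h\tP(h)=f\mu$, and let $q=\int f\,d\mu$.
\begin{enumerate}
\item[(a)] $|\tP(h)-\psi(\bar h)|\le\eta^2$.
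\item[(b)] $\sup|f-1-bT(\bar h-t_0)|\le b\eta/100$, and the left hand side vanishes if $|\bar h-t_0|\ge2\eta$.
\item[(c)] $\psi(t)\ge\psi(\bar h)+2q(t-\bar h)-\eta^2$ for all $t\in\R$.
\item[(d)] For all $w\in H^1(B)$,
$$
\tP(h+w)\ge\tP(h)+2\int w\,d\sigma+\frac12\cR(\bar h,\bar w)-\frac12\int_B|\n w|^2 .
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\eta$ be small in terms of $\varrho$, and $\e$ small in terms of $\eta$. By \eqref{eq:jet} and Taylor's formula, the $m$-th derivative of $\Psi(h)-\psi(\bar h)$ has norm at most $C_N\varrho^N\eta^{2-m}$ on $\{\|h-t_0\|\le2\eta\}$, for $m=0,1,2$. Therefore
$$
\|D_h^mP\|\le C_N\varrho^N\eta^{2-m}\quad\text{on }\cH,\qquad m=0,1,2 .
$$
In view of \eqref{eq:b}, this gives (a) and (b) for small $\varrho$.

If $|\bar h-t_0|\ge2\eta$, then $2q=\psi'(\bar h)$ and (c) follows from convexity. Otherwise $2q=\psi'(t')$ for some $t'$ with $|t'-\bar h|\le\eta/100$. The tangent line of $\psi$ at $t'$ is then $t\mapsto\psi(\bar h)+2q(t-\bar h)-b(t'-\bar h)^2$, which gives (c).

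Finally, $\|w\|^2\le\bar w^2+C_N\int_B|\n w|^2$, and $\psi''(\bar h)=2b$ on the support of $P$. So, for small $\varrho$, the function $t\mapsto\tP(h+tw)$ has almost everywhere a second derivative at least
$$
\tfrac12\psi''(\bar h+t\bar w)\,\bar w^2-\int_B|\n w|^2.
$$
Integrating twice, we get (d).
\end{proof}

We record some consequences of (b). The measure $\sigma$ is positive, and
\begin{equation}\label{eq:sign}
|q-1|\le3b\eta,\qquad q\le1\Rightarrow\bar h\le t_0+\tfrac\eta{100},\qquad q\ge1\Rightarrow\bar h\ge t_0-\tfrac\eta{100}.
\end{equation}
Moreover $|f-q|\le b\eta/50$. Consider the Euclidean potential of $\sigma-q\mu$, taken with the logarithmic kernel if $N=2$, and with the Green function of a concentric ball if $N\ge3$. Since $b\le\min\{1,\omega\}$,
\begin{equation}\label{eq:self}
\text{on $S$, this potential has mean zero and is bounded by }\eta/50 .
\end{equation}

\subsection{The reduced functional}

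For $x\in\M$ and $u\in H^1(\M)$, let $\tP_x(u)$ be the value of $\tP$ at the trace of $u$ on $S_x$. It does not depend on the frame, by the uniqueness in Proposition \ref{pr:local}. We put
$$
L=\eta^{-2/N},\qquad \cC=\{p\in\M^k:\ d(p_i,p_j)\ge L\text{ for }i\ne j\}.
$$
The set $\cC$ is compact. It is not empty, because $|\M|=k/\e$ while balls of radius $L$ have volume at most $C_\eta$. For $p\in\cC$ we define
$$
\cJ(p,u)=\int_\M\big(2\e u-|\n u|^2\big)-\sum_{i=1}^k\tP_{p_i}(u),\qquad \cF(p)=\sup_{u\in H^1(\M)}\cJ(p,u).
$$

\begin{Lemma}\label{lem:exist}
The supremum is attained for each $p\in\cC$, and $\cF$ attains its minimum on $\cC$.
\end{Lemma}

\begin{proof}
The balls $B_1(p_i)$ are disjoint, so $\cJ(p,\cdot)$ is concave by Lemma \ref{lem:trunc}(d). It is also continuous. Let $\hat u$ be the mean of $u$ over $\M$. We have $\psi(t)\ge2t+6b\eta|t|-C$ and $\e\int_\M u=k\hat u$. Hence
\begin{equation}\label{eq:coer}
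\cJ(p,u)\le-\|\n u\|_{L^2}^2-6b\eta k|\hat u|+C'(1+\|\n u\|_{L^2}),
\end{equation}
where $C'$ may depend on $c$ and $k$, but not on $p$ or $u$. So the supremum is attained. As a supremum of continuous functions of $p$, the function $\cF$ is lower semicontinuous.
\end{proof}

From now on, $p$ is a minimizer of $\cF$ and $u$ is a maximizer of $\cJ(p,\cdot)$. An index $i$ stands for the point $p_i$, as in $S_i$, $\mu_i$, $\bar u_i$. Let $\sigma_i$ be the measure on $S_i$ which Lemma \ref{lem:trunc} associates with the trace of $u$, and let $q_i$ be its mass. The Euler--Lagrange equation reads
\begin{equation}\label{eq:EL}
-\Delta u=\e-\sum_{i=1}^k\sigma_i\quad\text{on }\M,\qquad\text{so that}\qquad\sum_{i=1}^kq_i=k .
\end{equation}
In particular $u$ is continuous.

\section{Estimates at a minimizer of the reduced functional}\label{s:est}

This section is devoted to the following result.

\begin{Proposition}\label{pr:key}
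If $\eta$ is small and $\e$ is small in terms of $\eta$, then $d(p_i,p_j)>2L$ for $i\ne j$, and $|u-t_0|\le\eta/2$ on each sphere $S_j$.
\end{Proposition}

\subsection{Moving one hole}

Fix $j$. We call $x\in\M$ \emph{admissible} if $d(x,p_i)\ge L$ for all $i\ne j$. Put
$$
A=\bigcup_{i\ne j}B_1(p_i),\qquad \cQ(w)=\int_\M|\n w|^2-\frac12\int_A|\n w|^2 .
$$

\begin{Lemma}\label{lem:move}
If $x$ is admissible, then
\begin{equation}\label{eq:move}
2q_j(\bar u_x-\bar u_j)\le3\eta^2+\sup_{w\in H^1(\M)}\Big\{2\int w\,d(\sigma_j-q_j\mu_x)-\cQ(w)-\frac12\sum_{i\ne j}\cR(\bar u_i,\bar w_i)\Big\}.
\end{equation}
In particular,
\begin{equation}\label{eq:move2}
2q_j(\bar u_x-\bar u_j)\le3\eta^2+(1+C\eta^2)\,\cE(\sigma_j-q_j\mu_x).
\end{equation}
\end{Lemma}

\begin{proof}
Let $p'\in\cC$ be obtained from $p$ by replacing $p_j$ with $x$. By \eqref{eq:EL} and Lemma \ref{lem:trunc}(d),
$$
\cJ(p',u+w)-\cJ(p,u)\le2\int w\,d\sigma_j-\cQ(w)-\frac12\sum_{i\ne j}\cR(\bar u_i,\bar w_i)+\tP_{p_j}(u)-\tP_x(u+w).
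$$
By Lemma \ref{lem:trunc}(a),(c),
$$
\tP_{p_j}(u)-\tP_x(u+w)\le3\eta^2-2q_j(\bar u_x+\bar w_x-\bar u_j).
$$
We take the supremum over $w$ and use $\cF(p')\ge\cF(p)$. This proves \eqref{eq:move}.

Next, let $\nu$ have mass zero and put $V=G\nu$. We write $\int w\,d\nu=\int\langle\n V,\n w\rangle$ and complete the square pointwise. This gives
\begin{equation}\label{eq:dual}
2\int w\,d\nu-\cQ(w)\le\cE(\nu)+\int_A|\n V|^2 .
\end{equation}
If $V$ is harmonic in $B_{L/2}(p_i)$, the gradient estimate and $L^{-N}=\eta^2$ yield
\begin{equation}\label{eq:harm}
\int_{B_1(p_i)}|\n V|^2\le C\eta^2\int_{B_{L/2}(p_i)}|\n V|^2 .
\end{equation}
For $\nu=\sigma_j-q_j\mu_x$ this applies to all $i\ne j$. The balls $B_{L/2}(p_i)$ are disjoint and $\cR\ge0$, so \eqref{eq:move2} follows.
\end{proof}

\begin{Lemma}\label{lem:pos}
Let $sR\le\iota$. Suppose that $W\ge0$ and $-\Delta W=\sum_i\sigma_i+O(\e)$ in $B_R(y)$. Then
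$$
W\ge\sum_iG_{y,R}\,\sigma_i-C\e R^2\quad\text{in }B_R(y).
$$
If moreover $R=4L$ and $W(y)=0$, then $d(y,p_i)>2L$ for all $i$, and $\overline W_y=o(1)$.
\end{Lemma}

\begin{proof}
The first assertion is the maximum principle. If $R=4L$ and $d(y,p_i)\le2L$, then $G_{y,R}\sigma_i(y)\ge1/C_\eta$. For small $\e$ this is incompatible with $W(y)=0$. So $\Delta W=O(\e)$ in $B_2(y)$, and Harnack's inequality gives $W\le C\e$ on $S_y$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:key} for $N\ge3$}

Let $x$ be a maximum point of $u$, and put $W=u(x)-u$. By Lemma \ref{lem:pos}, $x$ is admissible for every $j$, and $\bar u_x=u(x)-o(1)$.

The Newtonian potential of $\mu$ equals $\Phi(1)$ on $S$. Also $\sigma_j-q_j\mu_j$ has mass zero and density $O(\eta)$. Since $G\ge0$, we may drop the cross term in the energy, and \eqref{eq:G3} gives
$$
\cE(\sigma_j-q_j\mu_x)\le2q_j^2\Phi(1)+C\eta^2 .
$$
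Therefore, by \eqref{eq:move2},
\begin{equation}\label{eq:Wj}
\overline W_j\le q_j\Phi(1)+C\eta^2 .
\end{equation}
Fix $R=R(\eta)\ge8L$ such that $\Phi(R)\le\eta^2$. By Lemma \ref{lem:pos},
$$
W':=W-G_{p_j,R}\,\sigma_j+C\e R^2\ge\sum_{i\ne j}G_{p_j,R}\,\sigma_i\ge0\quad\text{in }B_R(p_j).
$$
The mean of $G_{p_j,R}\sigma_j$ on $S_j$ is $q_j(\Phi(1)-\Phi(R))+o(1)$. So \eqref{eq:Wj} shows that the mean of $W'$ on $S_j$ is at most $C\eta^2$.

If $d(p_i,p_j)\le2L$ for some $i\ne j$, then $W'\ge L^{2-N}/C=\eta^2L^2/C$ on $S_j$. This is impossible for small $\eta$, and the separation is proved.

In $B_2(p_j)$ we have $\Delta W'=\e$, so Harnack's inequality gives $0\le W'\le C\eta^2$ on $S_j$. Together with \eqref{eq:self}, this yields
\begin{equation}\label{eq:level}
|u+q_j\Phi(1)-u(x)|\le\eta/40\quad\text{on }S_j,\text{ for every }j .
\end{equation}
By \eqref{eq:EL}, some $q_i$ is at most $1$ and some $q_i$ is at least $1$. Applying \eqref{eq:level} and \eqref{eq:sign} to these two indices, we get $|u(x)-t_0-\Phi(1)|\le\eta/20$. Hence, for every $j$,
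$$
\big|(\bar u_j-t_0)+(q_j-1)\Phi(1)\big|\le\eta/10 .
$$
By \eqref{eq:sign}, the two terms have the same sign unless $|\bar u_j-t_0|\le\eta/100$. Thus $|\bar u_j-t_0|\le\eta/10$. By \eqref{eq:level}, the oscillation of $u$ on $S_j$ is at most $\eta/20$, and the proof is complete. \qed

\subsection{Proof of Proposition \ref{pr:key} for $N=2$}

We put
$$
\ell=\iota\,(\e|\M|_g)^{-1/2},\qquad \lambda=\frac1{2\pi}\log\ell,\qquad \beta_j=\bar u_j+q_j\lambda .
$$
Then $s\ell\le\iota$ by \eqref{eq:neutral}, and $\e\ell^2$ is a constant. Since $\lambda\to\infty$ as $\e\to0$, terms of size $C_\eta$ or $C_\eta\log\lambda$ are smaller than $\eta^2\lambda$.

\medskip
\noindent\textbf{Step 1: an upper bound.} We claim that, for every $j$,
\begin{equation}\label{eq:up}
u\le\bar u_j+(q_j+C\eta^2)K(\cdot,p_j)+C_\eta\quad\text{on }\M .
\end{equation}
By \eqref{eq:G2}, $\cE(\sigma_j-q_j\mu_x)=2q_j^2K(x,p_j)+O(1)$. So \eqref{eq:move2} gives, for admissible $x$,
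\begin{equation}\label{eq:upadm}
\bar u_x\le\bar u_j+q'K(x,p_j)+C,\qquad q'=q_j+C\eta^2\le2 .
\end{equation}
Consider $v=u+(q'/q_j)G\sigma_j=u-q'K(\cdot,p_j)+O(1)$. Let $x$ be a maximum point of $v$, and put $W=v(x)-v$.

If $d(x,p_j)>5L$, then Lemma \ref{lem:pos} applies to $W$ in $B_{4L}(x)$. So $x$ is admissible and $v(x)\le\bar v_x+1$. By \eqref{eq:upadm}, $v(x)\le\bar u_j+C$.

If $d(x,p_j)\le5L$, we note that $W$ differs from a harmonic function by at most $C_\eta$ in $B_{12L}(x)$. Since $W\ge0=W(x)$, Harnack's inequality gives $W\le C_\eta$ on $S_j$. So $v(x)\le\bar v_j+C_\eta\le\bar u_j+C_\eta$.

In both cases we obtain \eqref{eq:up}.

\medskip
\noindent\textbf{Step 2: the potential near a hole.} By \eqref{eq:up},
\begin{equation}\label{eq:up2}
W:=\beta_j+C\eta^2\lambda-u\ge0\quad\text{in }B_{2\ell\lambda^2}(p_j).
\end{equation}
By Lemma \ref{lem:pos},
$$
W':=W-G_{p_j,\ell}\,\sigma_j+C\ge\sum_{i\ne j}G_{p_j,\ell}\,\sigma_i\ge0\quad\text{in }B_\ell(p_j).
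$$
By \eqref{eq:G2D}, the mean of $W'$ on $S_j$ is at most $C\eta^2\lambda$. Again by \eqref{eq:G2D}, any other centre in $B_{\ell/4}(p_j)$ must satisfy $\log(\ell/d(p_i,p_j))\le C\eta^2\lambda$. Hence, for a suitable constant $C_1>0$,
\begin{equation}\label{eq:sep}
d(p_i,p_j)\ge4\ell'\quad\text{for }i\ne j,\qquad\text{where }\ell'=\ell^{\,1-C_1\eta^2}.
\end{equation}
This proves the separation, because $\ell'\to\infty$.

Now $\Delta W'=\e$ in $B_{3\ell'}(p_j)$, and Harnack's inequality gives $W'\le C\eta^2\lambda$ in $B_{2\ell'}(p_j)$. By \eqref{eq:G2D}, it follows that
\begin{equation}\label{eq:low}
\bar u_x\ge\beta_j-C\eta^2\lambda\quad\text{whenever }d(x,p_j)=\ell' .
\end{equation}
Comparing \eqref{eq:low} for one index with \eqref{eq:up2} for another, we find
\begin{equation}\label{eq:neigh}
|\beta_i-\beta_j|\le C\eta^2\lambda\quad\text{whenever }d(p_i,p_j)\le\ell\lambda^2 .
\end{equation}
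In $B_{2\ell'}(p_j)$, the function $u+G\sigma_j$ has oscillation $O(\lambda)$ and Laplacian $O(\e)$. So its gradient in $B_1(p_j)$ is $O(\lambda/\ell'+\e\ell')=o(1)$. By \eqref{eq:self},
\begin{equation}\label{eq:osc}
|u-\bar u_j|\le\eta/20\quad\text{on }S_j .
\end{equation}

\medskip
\noindent\textbf{Step 3: every point lies within distance $\ell\lambda$ of a centre.} We average \eqref{eq:up}, written for the index $i$, over $S_j$. This gives $\bar u_j\le\bar u_i+2K(p_i,p_j)+C_\eta$. By \eqref{eq:osc} and \eqref{eq:G2}, we then have $u-2G\mu_j\ge\bar u_j-C_\eta$ on every sphere $S_i$. The function $u-2G\mu_j$ is superharmonic away from these spheres, so the inequality holds on all of $\M$. Together with \eqref{eq:up}, this gives
$$
|u-\bar u_j|\le2K(\cdot,p_j)+C_\eta\quad\text{on }\M .
$$
Let $x$ be at distance $R\ge\ell$ from its nearest centre. Take $C$ so large that $sR/C\le\iota$ and $C\ge2$. In $B_{R/C}(x)$ we have $-\Delta u=\e$, and the oscillation of $u$ is $O(\log R)$. Comparing with the torsion function of this ball, we get $\e R^2\le C\log R$. Hence $R\le\ell\lambda$.

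\medskip
\noindent\textbf{Step 4: the charges are almost equal.} Let $q_j$ be the smallest and $q_l$ the largest of the masses, so that $q_j\le1\le q_l$. By \eqref{eq:sign}, $\bar u_j\le t_0+\eta$ and $\bar u_l\ge t_0-\eta$. We claim that
\begin{equation}\label{eq:equal}
q_l-q_j\le C\eta^2 .
\end{equation}
If $d(p_j,p_l)\le\ell\lambda^2$, this follows at once from \eqref{eq:neigh}. So assume that $d(p_j,p_l)>\ell\lambda^2$, and let $m=\lceil\eta^{-2}\rceil$.

On a minimizing geodesic from $p_j$ to $p_l$, mark the points at distances $3\ell\lambda,6\ell\lambda,\dots,3m\ell\lambda$ from $p_j$. By Step 3 we can select a centre within $\ell\lambda$ of each of them. This gives a set $\mathcal I$ of $m$ indices. Starting from $p_l$, we obtain a set $\mathcal I'$ in the same way. Put
$$
\mu_{\mathcal I}=\frac1m\sum_{i\in\mathcal I}\mu_i,\qquad \mu_{\mathcal I'}=\frac1m\sum_{i\in\mathcal I'}\mu_i .
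$$

For $i\in\mathcal I$ we have
\begin{equation}\label{eq:ui}
\bar u_j-C\eta^2\lambda\le\bar u_i\le t_0+\eta .
\end{equation}
Indeed, if $\bar u_i>t_0+\eta$, then $q_i\ge1+b\eta/2$ by Lemma \ref{lem:trunc}(b). Then $\beta_i-\beta_j\ge b\eta\lambda/2$, which contradicts \eqref{eq:neigh} for small $\eta$. The lower bound is clear if $\bar u_i\ge t_0-3\eta$. Otherwise $q_i=1-3b\eta\le q_j$, so $\bar u_i-\bar u_j\ge\beta_i-\beta_j$, and \eqref{eq:neigh} applies.

By \eqref{eq:ui}, for $y\ge t_0+2\eta-\bar u_i$ we have $\frac12\de_y\cR(\bar u_i,y)\ge b\eta\ge2q_j/m$. Since $\cR\ge0$, we deduce that, for all $y\in\R$ and $i\in\mathcal I$,
$$
\tfrac12\cR(\bar u_i,y)\ge\frac{2q_j}m\big(y-(t_0+2\eta-\bar u_i)\big)\ge\frac{2q_j}m\big(y-(t_0-\bar u_j)-C\eta^2\lambda\big).
$$
Symmetrically, $t_0-\eta\le\bar u_i\le\bar u_l+C\eta^2\lambda$ for $i\in\mathcal I'$, and for these indices
$$
\tfrac12\cR(\bar u_i,y)\ge\frac{2q_j}m\big(-y-(\bar u_l-t_0)-C\eta^2\lambda\big).
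$$

We now move $p_j$ to a point $x$ with $d(x,p_l)=\ell'$. This point is admissible by \eqref{eq:sep}. We insert the last two inequalities in \eqref{eq:move} and use \eqref{eq:dual}. This gives
\begin{equation}\label{eq:screen}
2q_j(\bar u_x-\bar u_l)\le C\eta^2\lambda+\cE(\nu)+\int_A|\n G\nu|^2,
\end{equation}
where
$$
\nu=\nu'-\nu'',\qquad \nu'=\sigma_j-q_j\mu_{\mathcal I},\qquad \nu''=q_j(\mu_x-\mu_{\mathcal I'}).
$$

Each of $\nu'$ and $\nu''$ has mass zero and is carried by $m+1$ spheres. The mutual distances of the centres of these spheres lie between $\ell\lambda$ and $5m\ell\lambda$, so $K=\lambda+O(\eta^2\lambda)$ for each such pair. The masses on the spheres are $q_j,-q_j/m,\dots,-q_j/m$, and the sum of their products over ordered pairs is $-q_j^2(1+1/m)$. By \eqref{eq:G2}, both $\cE(\nu')$ and $\cE(\nu'')$ equal $q_j^2\lambda+O(\eta^2\lambda)$. Between the two groups, $K=K(p_j,p_l)+O(1)$, so the cross term is $O(1)$. Therefore
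$$
\cE(\nu)=2q_j^2\lambda+O(\eta^2\lambda).
$$

Estimate \eqref{eq:harm} applies to $G\nu$ for $i\notin\mathcal I\cup\mathcal I'\cup\{j\}$. For $i\in\mathcal I\cup\mathcal I'$, we write $G\nu$ in $B_{L/2}(p_i)$ as the Dirichlet potential of $\pm(q_j/m)\mu_i$ plus a harmonic function. The former has energy at most $C_\eta$. The latter has less energy than $G\nu$ in this ball, and it satisfies \eqref{eq:harm}. Hence
$$
\int_A|\n G\nu|^2\le C\eta^2\cE(\nu)+C_\eta .
$$
Finally, $\bar u_x-\bar u_l\ge q_l\lambda-C\eta^2\lambda$ by \eqref{eq:low}. So \eqref{eq:screen} becomes $2q_jq_l\lambda\le2q_j^2\lambda+C\eta^2\lambda$, which is \eqref{eq:equal}.

By \eqref{eq:equal}, $|q_i-1|\le C\eta^2$ for all $i$. Lemma \ref{lem:trunc}(b) then gives $|\bar u_i-t_0|\le\eta/100+C\eta^2$. Together with \eqref{eq:osc}, this completes the proof. \qed

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

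Let $h_i$ be the trace of $u$ on $S_i$. By Proposition \ref{pr:key}, $\|h_i-t_0\|\le\eta/2$, so $\tP=\Psi$ near $h_i$. Let $\varphi_i$, $D_i$, $H_i$, $Z_i$ and $\cN_i=a_i\cdot\theta$ be the objects which Proposition \ref{pr:local} associates with $h_i$. We have $\|\varphi_i\|_{C^{2,\alpha}}\le C\eta$, and $u=H_i$ in $B_1(p_i)$ by \eqref{eq:EL}. We extend $Z_i$ by zero and put
$$
\Omega=\M\setminus\bigcup_{i=1}^kD_i,\qquad U=u-\sum_{i=1}^kZ_i .
$$
By \eqref{eq:dPsi}, $\sigma_i=-\de_nZ_i\,dS$. This is the distributional Laplacian of $Z_i$ in $\Omega$. Hence \eqref{eq:EL} gives
$$
-\Delta U=\e\ \text{ in }\Omega,\qquad U=0\ \text{ on }\de\Omega,
$$
and $U\in C^{2,\alpha}(\overline\Omega)$. To obtain \eqref{eq:scaled}, it remains to show that $a_j=0$ for each $j$.

We move $p_j$ along the geodesic with initial velocity $a_j$, transporting its frame by parallelism, and we keep the other centres fixed. By Proposition \ref{pr:key}, the resulting configuration $p(t)$ lies in $\cC$ for small $|t|$. Choose a smooth family of diffeomorphisms $\Theta_t$ of $\M$, with $\Theta_0=\mathrm{id}$ and $\Theta_t=\mathrm{id}$ outside $B_2(p_j)$, which carries the normal coordinates of $B_1(p_j)$ to those of $B_1(p_j(t))$. Put
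$$
g_t=\Theta_t^*\bar g,\qquad Y=\de_t\Theta_t|_{t=0},\qquad \cJ_t(v)=\cJ(p(t),v\circ\Theta_t^{-1}).
$$
The functional $\cJ_t$ depends on $t$ only through the metric $g_t$ and the parameter $\zeta$ of the $j$-th hole. So $\de_t\cJ_t(v)$ is continuous in $(t,v)$ and bounded on bounded subsets of $H^1(\M)$, for small $|t|$.

Let $v_t$ maximize $\cJ_t$. These functions are bounded in $H^1(\M)$ by \eqref{eq:coer}. Hence $\cJ_0(v_t)\to\cJ_0(u)$ as $t\to0$. By \eqref{eq:EL} and Lemma \ref{lem:trunc}(d),
$$
\cJ_0(u+w)\le\cJ_0(u)-\frac12\int_\M|\n w|^2-\frac12\cR(\bar u_j,\bar w_j).
$$
Since $\psi$ is strictly convex near $\bar u_j$, it follows that $v_t\to u$ in $H^1(\M)$. Therefore
$$
0\le\cF(p(t))-\cF(p)\le\cJ_t(v_t)-\cJ_0(v_t)=t\,\de_t\cJ_t(u)|_{t=0}+o(|t|).
$$
As $t$ can have either sign, $\de_t\cJ_t(u)|_{t=0}=0$.

We compute this derivative from \eqref{eq:EI}. The function $\varphi_j$ may be frozen, because $E$ is stationary in $\varphi\in X$. The functions $U$ and $H_j=u$ may then be frozen too, because they minimize $I$ in classes which do not depend on $t$. We obtain
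$$
0=\frac d{dt}\Big|_{t=0}\Big[\int_\Omega\big(2\e U-|\n U|_{g_t}^2\big)\,\mathrm{dvol}_{g_t}+\kappa^2|D_j|_{g_t}\Big]
=\int_{\de D_j}\big(\kappa^2-|\n U|^2\big)\langle Y,n\rangle\,dS .
$$
The second equality is Hadamard's formula. By the definition of $\cN_j$, this reads
$$
\int_S(a_j\cdot\theta)\,\frac{\langle Y,n\rangle}{\langle\de_\rho,n\rangle}\,d\mu=0 .
$$
In normal coordinates, $Y=a_j+o(1)|a_j|$ in $B$, and $n=\theta+O(\eta)$ on $\de D_j$. So the last integral equals $|a_j|^2(1/N+O(\eta))$. Hence $a_j=0$ when $\eta$ is small, and $U$ solves \eqref{eq:scaled}.

By the theorem of Kinderlehrer and Nirenberg \cite{KN}, a $C^1$ boundary is $C^\infty$ if a solution of a smooth elliptic equation, of class $C^2$ up to the boundary, vanishes on it and has $|\n U|$ equal to a nonzero constant there. Thus $\de\Omega$ is smooth. The sets $D_i$ are disjoint closed topological balls and $N\ge2$, so $\Omega$ is connected and has $k$ boundary components.

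In the metric $g$, the boundary of $D_i$ is the radial graph of $r(1+v_i)$ with $v_i=\varphi_i/\varrho$, and the centres are at mutual distances at least $2Lr$. Given $\delta$, we fix $\eta$ so small that all the above holds, that $\|v_i\|_{C^{2,\alpha}}\le\delta$, and that $2L\ge1/\delta$. Then we choose $\Lambda$ so large that $\e$ is small enough, which is possible by \eqref{eq:neutral}. \qed

\section{Proof of Theorem \ref{th:torus}}\label{s:torus}

Suppose that $\Omega$ is a Serrin domain with constant $c\in[1,a/6]$ and that $\de\Omega$ is connected. Then $\de\Omega$ is a simple closed curve which separates the torus, so it bounds a disc.

If this disc is $\Omega$, it lifts to a bounded Serrin domain in $\R^2$. By Serrin's theorem \cite{Se}, the lift is a round disc of radius $2c\ge2$. Such a disc does not embed in the torus.

So the disc is the complement of $\Omega$. Since $c|\de\Omega|=|\Omega|<a$, its boundary has length less than $a$. A lift of the disc therefore projects onto an interval of length less than $a/2$ on the second axis. Hence $\Omega$ contains a strip $(\R/\mathbb Z)\times(y_0,y_0+a/2)$. Comparing $u$ with the torsion function of this strip, we get $\max u\ge a^2/32$.

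On the other hand, Weinberger's function $|\n u|^2+u$ is subharmonic \cite{We}, because its Laplacian is $2|D^2u|^2-1\ge(\Delta u)^2-1=0$. It equals $c^2$ on $\de\Omega$. Thus $\max u\le c^2\le a^2/36$, which is a contradiction. \qed

\end{document}
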